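\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}
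\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\DR}{\mathrm{DR}}

\begin{document}

\title[Weyl modules for orthogonal and symplectic map algebras]{Weyl modules, the ideal of the diagonal and orthogonal and symplectic map algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the local and global Weyl modules of $\g\ot R$, where $\g$ is an
orthogonal or symplectic Lie algebra and $R$ is any commutative algebra. We
prove that in large rank they are the images of the type $A$ Weyl modules
under an explicit functor, built from the ideal of the diagonal of
$\mathrm{Spec}\,R$. For $R=\C[x,y]$ we also give a reduction to type $A$ in which
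the rank need only exceed twice the number of parts of the highest weight,
and we derive character formulae.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and $R$ a commutative algebra. Among
the integrable $\g\ot R$-modules generated by a highest weight vector of weight
$\la$ there is a largest one, the global Weyl module. Prescribing the action on
the generator by a point of $\mathrm{Spec}\,R$ yields the local Weyl module. These
modules were introduced by Chari and Pressley \cite{CP} for loop algebras, and by
Feigin and Loktev \cite{FL} in general.

For $R=\C[t]$ their structure is well understood. In type $A$ the graded
multiplicities of a local Weyl module are Kostka polynomials \cite{CL}. In
general they are one-dimensional sums for tensor products of
Kirillov-Reshetikhin crystals \cite{FoL,N,LNSSS}. For a classical type of large
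rank these sums are expressed through those of type $A$ by the identity $X=K$,
conjectured by Shimozono and Zabrocki \cite{SZ} and proved by Lecouvey, Okado and
Shimozono \cite{LOS}. See \cite{GILL} for recent work on this identity.

In several variables no crystal is available, and determining the Weyl modules
has been an open problem since \cite{FL}. Feigin and Loktev computed the local
Weyl module of highest weight $m\omega_1$ for $\mathfrak{sl}_n\ot\C[x,y]$, using
Haiman's theorem on diagonal coinvariants \cite{H2}. For the orthogonal and
symplectic algebras, Chari, Fourier and Khandai \cite{CFK} treated the
fundamental weights. We know of no character formula for these algebras beyond
that case, apart from those given by low rank isomorphisms with type $A$.

Our purpose is to reduce the orthogonal and symplectic problem to the type $A$
problem, for every $R$ and every highest weight, when the rank is large. As soon
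as $R$ has two variables, such a reduction cannot be an additive operation on
characters (Remark \ref{R:notexact}). It has to be a functor.

\bigskip

We now state the results. Let $\g$ be $\mathfrak{so}_{2n}$, $\mathfrak{so}_{2n+1}$ or
$\mathfrak{sp}_{2n}$, and let $\la$ be a partition of $m$. The weight space
$(1^m)$ of the Weyl module (local or global) of highest weight $\la$ for
$\gl_n\ot R$ is a module $\sW(\la)$ over $R^{\ot m}\rtimes S_m$. Let
\[
I=\ker(R\ot R\to R)
\]
be the ideal of the diagonal. Our key result, Theorem \ref{T:main}, says that for
$n\ge m+3$ the multiplicity space of the irreducible $\g$-module $V(\mu)$ in the
corresponding Weyl module for $\g\ot R$ vanishes unless $|\mu|=m-2k$ for some
$k\ge0$, in which case it is
\begin{equation}\label{E:intro}
\Hom_{S_{m-2k}\times(S_2\wr S_k)}\bigl(S^\mu\boxtimes\chi,\;
I^{\ot k}\ot_{R^{\ot 2k}}\sW(\la)\bigr).
\end{equation}
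Here $S^\mu$ is a Specht module. The character $\chi$ is trivial in the
orthogonal case, and is the product of the signs of the $k$ factors $S_2$ in the
symplectic case. The theorem also describes the action of $\g\ot R$.

When $R=\C[t]$ the ideal $I$ is principal, and \eqref{E:intro} becomes the $X=K$
formula for local Weyl modules. When $\la=(1^m)$ it becomes the formula of
\cite{CFK}. The passage to modules over a wreath product is taken from
\cite{FL}. The new point is that in an integrable module certain root vectors
obey a Leibniz rule in the variable from $R$ (Lemma \ref{L:Leibniz}). This is how
$I$, the target of the universal derivation, enters.

For $R=\C[x,y]$ we go further. Theorem \ref{T:fixed} reduces the Weyl modules to
type $A$ as soon as $n\ge2\ell(\la)+1$, whatever the size of $\la$. It gives the
character of the global Weyl module of highest weight $m\omega_1$ for all $m$
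and all $n\ge3$, and that of the local one in the symplectic case. In the
orthogonal case we show (Theorem \ref{T:nabla}) that for $n\ge m+3$ and $k\le2$
the bigraded multiplicity of $V(\mu)$ in the local module is
\begin{equation}\label{E:nabla}
\bigl\langle\nabla e_m,\;s_\mu\,h_k[(q+t)e_2-qt\,h_2]\bigr\rangle .
\end{equation}

Two limitations should be made clear. The type $A$ modules $\sW(\la)$ are not
computed here for general $\la$. And although \eqref{E:intro} holds for all $k$,
we have proved the closed form \eqref{E:nabla} only for $k\le2$. It therefore gives
the entire character only when $m\le5$.

\section{Some classical decompositions}

\subsection{Notation on classical Lie algebras}

Let $V$ be a complex vector space of dimension $N=2n$ or $2n+1$, with a
nondegenerate form such that $(u,v)=\kappa(v,u)$, where $\kappa=\pm1$. Let $G$ be
$SO(V)$ or $Sp(V)$ accordingly, and $\g$ its Lie algebra. Choose bases
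$v_1,\dotsc,v_n$ and $v_{\bar1},\dotsc,v_{\bar n}$ of two isotropic subspaces with
$(v_{\bar i},v_j)=\delta_{ij}$. If $N$ is odd, add a unit vector $v_0$ orthogonal to
both. Write $E$ for the span of $v_1,\dotsc,v_n$.

For $u,v\in V$ define $u\circ v\in\g$ by $(u\circ v)w=(v,w)u-\kappa(u,w)v$, and set
\[
E_{ij}=v_i\circ v_{\bar j},\qquad F_{ij}=v_{\bar i}\circ v_{\bar j},\qquad
F_i=v_0\circ v_{\bar i},
\]
the last only for $N$ odd. The $E_{ij}$ are the matrix units of
$\gl_n=\gl(E)\subset\g$. The vectors $F_{ij}$ and $F_i$ have weights
$-\varepsilon_i-\varepsilon_j$ and $-\varepsilon_i$. They span a subalgebra $\uu^-$, and
$\g=\uu^-\oplus\gl_n\oplus\uu^+$. The span $\ff$ of the $F_{ij}$ is central in $\uu^-$ and
contains $[\uu^-,\uu^-]$. For distinct $i,j,c$ we have
\begin{equation}\label{E:rel}
F_{ji}=-\kappa F_{ij},\quad [F_{ic},E_{cj}]=F_{ij},\quad
[F_{ic},E_{ii}]=F_{ic},\quad [F_c,E_{ci}]=F_i .
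\end{equation}
Weights are elements of $\Z^n$, and $\|\mu\|=\sum_i|\mu_i|$. For a partition $\mu$
with fewer than $n$ parts, $V(\mu)$ is the irreducible $\g$-module of highest weight
$\mu$.

Until Section \ref{S:two} we fix $m\ge0$ and \emph{assume $n\ge m+3$}.

\subsection{The Schur functor}

Let $l\le n$. Taking the weight space $Y_{(1^l)}$, with $S_l$ acting by permutation
matrices, is an equivalence from polynomial $\gl_n$-modules of degree $l$ to
$S_l$-modules. Its inverse is $E^{\ot l}\ot_{S_l}(-)$. In particular, permutation
matrices that fix $1,\dotsc,l$ act trivially on $Y_{(1^l)}$.

Suppose $X$ is a direct sum of modules $V(\mu)$ with $|\mu|\le m$. Put
$\ol X=X/\uu^-X$, and let $\ol X_l$ be its weight space of weight $(1^l)$. Since
$\ol{V(\mu)}$ is the irreducible $\gl_n$-module of highest weight $\mu$,
\begin{equation}\label{E:bar}
\ol X_l\cong\bigoplus_{|\mu|=l}S^\mu\ot\Hom_\g(V(\mu),X).
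\end{equation}
A morphism of such modules is therefore bijective if it is bijective on each
$\ol X_l$.

\subsection{Traceless tensors}

Let $H_l\subset V^{\ot l}$ be the common kernel of all contractions. We use the
following results of Weyl \cite{W} (see also \cite[Chapter 10]{GW}), which hold
for $l\le m$ because $N>2m$. First,
$H_l\cong\bigoplus_{|\mu|=l}V(\mu)\ot S^\mu$. Second, call a set $\pi$ of disjoint pairs
in $\{1,\dotsc,l\}$ a \emph{matching}. Then $V^{\ot l}$ is the direct sum, over all
matchings $\pi$, of the copies of $H_{l-2|\pi|}$ obtained by inserting the invariant
$2$-tensor in the pairs of $\pi$. In particular there is a canonical projection
$V^{\ot l}\to H_l$.

Let $\pr_\pi:V^{\ot m}\to H_{m-2|\pi|}$ be contraction along the pairs of $\pi$, followed
by this projection.

\begin{lemma}\label{L:traceless}
The map $(\pr_\pi)_\pi:V^{\ot m}\to\bigoplus_\pi H_{m-2|\pi|}$ is an isomorphism. The
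contraction of a tensor in the slots $i,j$ vanishes if and only if its components
$\pr_\pi$ vanish for all $\pi$ containing $\{i,j\}$.
\end{lemma}

\begin{proof}
The components with $\{i,j\}\in\pi$ are the components of the contracted tensor in
$V^{\ot(m-2)}$. So the second assertion follows from the first for $m-2$. A tensor
whose components all vanish is then traceless, hence equal to its component
$\pr_\emptyset$, hence zero. The two sides have the same dimension.
\end{proof}

\section{Weyl module generalities}

\subsection{Definitions}

Let $R$ be a commutative unital $\C$-algebra. The \emph{global Weyl module}
$\WW^\g(\la)$ is the $\g\ot R$-module generated by a vector $w$ of weight $\la$ with
the relations
\[
(\nn^+\ot R)w=0,\qquad f_i^{\la(h_i)+1}w=0,
\]
where $\nn^+$ is spanned by the positive root vectors and $f_i,h_i$ are Chevalley
generators. Given an algebra morphism $R\to\C$, written $\al\mapsto\al(0)$, with
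kernel $\mm$, the \emph{local Weyl module} $W^\g(\la)$ is the quotient by the further
relations $(h\ot\al)w=\al(0)\la(h)w$ for $h$ in the Cartan subalgebra. Both are
direct sums of finite-dimensional $\g$-modules \cite{FL,CFK}.

For $r\ge\ell(\la)$ we define $\WW^{\gl_r}(\la)$ and $W^{\gl_r}(\la)$ in the same way,
adding the relations $(E_{cc}\ot R)w=0$ for $c>\ell(\la)$. When $r>\ell(\la)$ these
are the Weyl modules of $\mathfrak{sl}_r\ot R$, the added relations only fixing the
action of the center.

\subsection{Polynomial modules}

Put $\RR_m=R^{\ot m}\rtimes S_m$, and let $\al^{(i)}\in R^{\ot m}$ denote $\al$ placed in
the $i$-th slot.

\begin{definition}
A $\gl_n\ot R$-module is \emph{polynomial of degree $m$} if it is so as a
$\gl_n$-module, and if $E_{cc}\ot R$ kills every vector of a weight $\mu$ with
$\mu_c=0$.
\end{definition}

The next lemma is the form of Schur-Weyl duality that we need; compare \cite{FL}.

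\begin{lemma}\label{L:SW}
Let $Y$ be polynomial of degree $m$. Then $\sY=Y_{(1^m)}$ is an $\RR_m$-module, with
$\al^{(j)}$ acting as $E_{jj}\ot\al$, and for $y\in\sY$
\begin{equation}\label{E:SW}
(E_{ij}\ot\al)y=\begin{cases}E_{ij}\,\al^{(j)}y&\text{if $j\le m$,}\\
0&\text{if $j>m$.}\end{cases}
\end{equation}
The functor $Y\mapsto\sY$ is an equivalence onto the category of $\RR_m$-modules, with
inverse $(E\ot R)^{\ot m}\ot_{\RR_m}(-)$.
\end{lemma}

\begin{proof}
For $j>m$, \eqref{E:SW} holds by definition if $i=j$, and because $Y$ has no weight
with a negative coordinate if $i\ne j$. Let $j\le m$. The case $i=j$ is clear. If
$i\ne j$ then $E_{ij}\ot\al=[E_{ij},E_{jj}\ot\al]$, and $E_{jj}\ot\al$ kills $E_{ij}y$,
whose weight has $j$-th coordinate zero. This proves \eqref{E:SW}.

Take $c>m$. By \eqref{E:SW},
\[
(\al\be)^{(j)}y=[E_{jc}\ot\al,E_{cj}\ot\be]\,y=(E_{jc}\ot\al)E_{cj}\be^{(j)}y
=[E_{jc}\ot\al,E_{cj}]\,\be^{(j)}y=\al^{(j)}\be^{(j)}y.
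\]
So $\sY$ is an $\RR_m$-module. The Schur functor gives an isomorphism of
$\gl_n$-modules $(E\ot R)^{\ot m}\ot_{\RR_m}\sY\to Y$. On either side the action map
$(\gl_n\ot R)\ot Y\to Y$ is $\gl_n$-equivariant and $\sY$ generates $Y$ over $\gl_n$.
The action is therefore determined by \eqref{E:SW}, and the two actions agree.
\end{proof}

\begin{lemma}\label{L:Weylpoly}
If $|\la|=m$ then $\WW^{\gl_n}(\la)$ and $W^{\gl_n}(\la)$ are polynomial of degree $m$.
\end{lemma}

\begin{proof}
Their weights are bounded by $\la$ and stable under $S_n$, so they are nonnegative.
On a vector of weight $\mu$ with $\mu_c=\mu_{c'}=0$, both $E_{cc'}\ot R$ and
$E_{c'c}\ot R$ vanish. Hence $E_{cc}\ot\al$ and $E_{c'c'}\ot\al$ agree on it. Let
$z(\al)$ be the operator so defined on all weight spaces. It commutes with
$E_{ij}\ot\be$, since $n\ge m+3$ allows us to choose $c\notin\{i,j\}$. It kills the
generator, so it is zero.
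\end{proof}

\subsection{The category $\CC_m$}

Let $\CC_m$ be the category of $\g\ot R$-modules that are direct sums of
finite-dimensional $\g$-modules, all of whose weights lie in $\Z^n$ and satisfy
$\|\mu\|\le m$.

If $|\la|=m$ then $\WW^\g(\la)$ and $W^\g(\la)$ belong to $\CC_m$. Indeed their weights
have coordinate sum at most $m$ and are stable under the Weyl group. This gives
$\|\mu\|\le m$, except perhaps in type $D_n$ for a weight with no zero coordinate.
Such a weight would have a conjugate of sum at least $n-2>m$.

For $X\in\CC_m$ let $X^\tp$ be the sum of the weight spaces of coordinate sum $m$.
It is stable under $\gl_n\ot R$ and is killed by $\uu^+\ot R$.

\begin{lemma}\label{L:zero}
Let $X\in\CC_m$. If $x\in X$ has weight $\mu$ with $\|\mu\|=m$ and $\mu_c=0$, then
$(E_{cc}\ot R)x=0$. In particular $X^\tp$ is polynomial of degree $m$.
\end{lemma}

\begin{proof}
Choose $c'\ne c$ with $\mu_{c'}=0$. The root spaces of
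$\pm\varepsilon_c\pm\varepsilon_{c'}$, tensored with $R$, kill $x$, because they would
increase $\|\mu\|$. Their commutators span $(E_{cc}\pm E_{c'c'})\ot R$.
\end{proof}

Thus $X_{(1^m)}$ is an $\RR_m$-module for every $X\in\CC_m$.

\section{The functor $\Theta$}

The space $(V\ot R)^{\ot m}=V^{\ot m}\ot R^{\ot m}$ is a left $\g\ot R$-module and a right
$\RR_m$-module, and the two actions commute. Let $I_{ij}\subset R^{\ot m}$ be the
ideal generated by the $\al^{(i)}-\al^{(j)}$. It is $I$ placed in the slots $i,j$.
Contraction in these slots gives a map
\[
V^{\ot m}\ot R^{\ot m}\longrightarrow V^{\ot(m-2)}\ot R^{\ot m}/I_{ij}.
\]
It commutes with $\g\ot R$, since the form is invariant and
$\al^{(i)}\equiv\al^{(j)}$ modulo $I_{ij}$.

\begin{definition}
Let $\TT_m\subset(V\ot R)^{\ot m}$ be the intersection of the kernels of these maps.
For an $\RR_m$-module $\sX$ put
\[
\Theta(\sX)=\TT_m\ot_{\RR_m}\sX\in\CC_m .
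\]
\end{definition}

Let $m=l+2k$, and let $\pi_k$ be the matching $\{l+1,l+2\},\dotsc,\{m-1,m\}$. Its
stabilizer is $S_l\times(S_2\wr S_k)$. Let $\chi$ be the character of $S_2\wr S_k$ that
is trivial on $S_k$ and takes the value $\kappa$ on the transposition of each pair.
We let $R^{\ot2k}$ act on $\sX$ through the last $2k$ slots, and define the
$S_l$-module
\begin{equation}\label{E:N}
\sN_k(\sX)=\bigl(\chi\ot I^{\ot k}\ot_{R^{\ot2k}}\sX\bigr)_{S_2\wr S_k},
\end{equation}
where the subscript denotes coinvariants.

\begin{proposition}\label{P:Theta}
We have $\Theta(\sX)_{(1^m)}\cong\sX$ as $\RR_m$-modules. As a $\g$-module,
\[
\Theta(\sX)\cong\bigoplus_{l+2k=m}H_l\ot_{S_l}\sN_k(\sX).
\]
\end{proposition}

\begin{proof}
All contractions vanish on the weight space $(1^m)$ of $(V\ot R)^{\ot m}$, which is
the free $\RR_m$-module generated by $v_1\ot\dotsm\ot v_m$. This proves the first
assertion.

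By Lemma \ref{L:traceless}, a tensor lies in $\TT_m$ if and only if each component
$\pr_\pi$ has coefficients in $I_\pi=\bigcap_{\{i,j\}\in\pi}I_{ij}$. Hence
$\TT_m\cong\bigoplus_\pi H_{m-2|\pi|}\ot I_\pi$. The pairs being disjoint,
$I_{\pi_k}=R^{\ot l}\ot I^{\ot k}$. The group $S_m$ permutes the summands with $|\pi|=k$
transitively, and $\pr_{\pi_k}$ transforms under $S_2\wr S_k$ by $\chi$. So the sum of
these summands is induced from
$H_l\ot\chi\ot R^{\ot l}\ot I^{\ot k}$. Tensoring with $\sX$ gives the result.
\end{proof}

In particular $\ol{\Theta(\sX)}_l\cong\sN_k(\sX)$ if $m-l=2k$, and
$\ol{\Theta(\sX)}_l=0$ if $m-l$ is odd.

\section{Root vectors and the ideal of the diagonal}

In this section $X\in\CC_m$ and $\sX=X_{(1^m)}$. For $m=l+2k$ we consider the map
\begin{equation}\label{E:psi}
\begin{split}
R^{\ot k}\ot\sX&\longrightarrow\ol X_l\\
\al_1\ot\dotsm\ot\al_k\ot x&\longmapsto
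(F_{l+1,l+2}\ot\al_1)\dotsm(F_{m-1,m}\ot\al_k)\,x .
\end{split}
\end{equation}
We shall see that it factors through $\sN_k(\sX)$, and that it is onto when $\sX$
generates $X$.

\subsection{A Leibniz rule}

\begin{lemma}\label{L:Leibniz}
For distinct $i,j\le m$, for $\al,\be\in R$ and $x\in\sX$,
\[
(F_{ij}\ot\al\be)x=(F_{ij}\ot\be)\al^{(i)}x+(F_{ij}\ot\al)\be^{(j)}x
-F_{ij}\,\al^{(i)}\be^{(j)}x .
\]
\end{lemma}

\begin{proof}
Take $c>m$. By \eqref{E:SW} we have $(E_{cj}\ot\be)x=E_{cj}\be^{(j)}x$. We also have
$(F_{ic}\ot\al)x=F_{ic}\al^{(i)}x$. Indeed $F_{ic}\ot\al=[F_{ic},E_{ii}\ot\al]$ by
\eqref{E:rel}, and $E_{ii}\ot\al$ kills $F_{ic}x$ by Lemma \ref{L:zero}. Put
\[
P(\al,x)=(F_{ic}\ot\al)E_{cj}x,\qquad Q(\be,x)=(E_{cj}\ot\be)F_{ic}x .
\]
As $F_{ij}\ot\al\be=[F_{ic}\ot\al,E_{cj}\ot\be]$, we obtain
\[
(F_{ij}\ot\al\be)x=P(\al,\be^{(j)}x)-Q(\be,\al^{(i)}x).
\]
Set $x'=\al^{(i)}\be^{(j)}x$. Three special cases of the last identity are
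\begin{align*}
(F_{ij}\ot\al)\be^{(j)}x&=P(\al,\be^{(j)}x)-Q(1,x'),\\
(F_{ij}\ot\be)\al^{(i)}x&=P(1,x')-Q(\be,\al^{(i)}x),\\
F_{ij}x'&=P(1,x')-Q(1,x').
\end{align*}
Add the first two and subtract the third.
\end{proof}

For $\al\in R$ put $d\al=\al\ot1-1\ot\al$. Recall \cite[III, \S10]{B} that $d:R\to I$ is
the universal derivation with values in an $R$-bimodule. In other words, the
$R\ot R$-module $I$ is generated by the $d\al$, which depend linearly on $\al$, with
the defining relations
\begin{equation}\label{E:d}
d(\al\be)=(\al\ot1)\,d\be+(1\ot\be)\,d\al .
\end{equation}

\begin{proposition}\label{P:psi}
There is a map $\psi_X:\sN_k(\sX)\to\ol X_l$, natural in $X$, which sends the class of
$d\al_1\ot\dotsm\ot d\al_k\ot x$ to the right hand side of \eqref{E:psi}.
\end{proposition}

\begin{proof}
The operators $F_{ij}\ot\al$ commute, so any one of them may be applied to $x$
first. The last term in Lemma \ref{L:Leibniz} then contributes an element of
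$\uu^-X$. Hence \eqref{E:psi} respects the relations \eqref{E:d} in each factor, and
induces a map on $I^{\ot k}\ot_{R^{\ot2k}}\sX$.

The permutation matrices in $S_2\wr S_k$ act trivially on $\ol X_l$. An element of
$S_k$ permutes the commuting factors in \eqref{E:psi}. The transposition of a pair
multiplies the corresponding $F_{ij}$ by $-\kappa$ and $d\al$ by $-1$. So the map
transforms by $\chi$.
\end{proof}

\subsection{Surjectivity}

\begin{proposition}\label{P:onto}
Suppose $X$ is generated by $\sX$. Then $\ol X_l=0$ if $m-l$ is odd, and $\psi_X$ is
surjective if $m-l=2k$.
\end{proposition}

\begin{proof}
By the Poincar\'e-Birkhoff-Witt theorem, $X=U(\uu^-\ot R)X^\tp$. We claim that
\begin{equation}\label{E:span}
X=U(\uu^-)\,U(\ff\ot R)\,X^\tp .
\end{equation}
For $N$ even there is nothing to prove. For $N$ odd we must show that the right hand
side is stable under $F_i\ot\al$. This element commutes with $\ff\ot R$, and its
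commutators with $\uu^-$ lie in $\ff\ot R$. So it suffices to apply it to a vector
$x\in X^\tp$ of some weight $\mu$. Choose $c\ne i$ with $\mu_c=0$. Then $F_cx=0$, and
\eqref{E:rel} gives $(F_i\ot\al)x=F_c(E_{ci}\ot\al)x\in\uu^-X^\tp$. This proves
\eqref{E:span}.

The first assertion follows, since $\ff$ lowers the coordinate sum by $2$. Let
$m-l=2k$, and let $Y$ be the part of $\ol X$ of coordinate sum $l$. It is a polynomial
$\gl_n$-module of degree $l$, and by \eqref{E:span} it is a quotient of
$(\ff\ot R)^{\ot k}\ot X^\tp$.

We show that the image of $\psi_X$ generates $Y$ over $\gl_n$. If not, there is a
nonzero $\gl_n$-map $Y\to E^{\ot l}$ vanishing on this image. Now $\ff$ is a quotient of
$E^*\ot E^*$, with $v_i^*\ot v_j^*$ mapping to $F_{ij}$, and $X^\tp$ is a sum of images
of $E^{\ot m}$. For suitable $\al_1,\dotsc,\al_k$ we therefore get a nonzero $\gl_n$-map
\[
(E^*)^{\ot2k}\ot E^{\ot m}\longrightarrow E^{\ot l}
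\]
which vanishes on $v_{l+1}^*\ot\dotsm\ot v_m^*\ot(E^{\ot m})_{(1^m)}$. It amounts to a
nonzero $\gl_n$-endomorphism of $E^{\ot m}$, that is, to a nonzero element of $\C S_m$.
The vanishing says that the coefficient of $v_1\ot\dotsm\ot v_m$ is zero in the image
of every vector of weight $(1^m)$. These coefficients include all the coefficients of
the element of $\C S_m$, which is a contradiction.

The image of $\psi_X$ is thus an $S_l$-submodule of $Y_{(1^l)}=\ol X_l$ that generates
$Y$. By the Schur functor equivalence it is all of $\ol X_l$.
\end{proof}

\begin{proposition}\label{P:iso}
Let $\sX$ be any $\RR_m$-module and $X=\Theta(\sX)$. Then every $\psi_X$ is bijective,
and $X$ is generated by $\sX$.
\end{proposition}

\begin{proof}
For a pair $i<j$ of $\pi_k$, the element $F_{ij}\ot\al$ acts on $v_1\ot\dotsm\ot v_m$ by
replacing $v_i\ot v_j$, in the slots $i,j$, with
\[
-\kappa\,\al^{(i)}\,v_{\bar j}\ot v_j+\al^{(j)}\,v_i\ot v_{\bar i}.
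\]
The contraction of this tensor is $-\kappa\,d\al$. Apply all $k$ operators. In the
resulting tensor only the pairs of $\pi_k$ have a nonzero contraction. Its only
component $\pr_\pi$ with $|\pi|=k$ is therefore
\[
(-\kappa)^k\,v_1\ot\dotsm\ot v_l\ot d\al_1\ot\dotsm\ot d\al_k .
\]
The components with $|\pi|\ne k$ do not contribute to $\ol X_l$. So under the
isomorphism $\ol X_l\cong\sN_k(\sX)$ of Proposition \ref{P:Theta}, $\psi_X$ is
multiplication by $(-\kappa)^k$. The submodule generated by $\sX$ then surjects onto
every $\ol X_l$, and is equal to $X$ by \eqref{E:bar}.
\end{proof}

\section{Main results}

\subsection{The reduction theorem}

\begin{theorem}\label{T:adjoint}
The functor $\Theta$ is left adjoint to $X\mapsto X_{(1^m)}$. That is, for every
$\RR_m$-module $\sX$ and every $X\in\CC_m$, restriction is a bijection
\[
\Hom_{\g\ot R}(\Theta(\sX),X)\longrightarrow\Hom_{\RR_m}(\sX,X_{(1^m)}).
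\]
\end{theorem}

\begin{proof}
It is injective because $\sX$ generates $\Theta(\sX)$. Let $f:\sX\to X_{(1^m)}$ be
$\RR_m$-linear, and let $Y\subset\Theta(\sX)\oplus X$ be the submodule generated by the
graph $\Gamma$ of $f$. Then $Y^\tp=U(\gl_n\ot R)\Gamma$, so $Y_{(1^m)}=\Gamma\cong\sX$ by
Lemma \ref{L:SW}.

Let $p:Y\to\Theta(\sX)$ be the projection. By naturality
$\ol p\circ\psi_Y=\psi_{\Theta(\sX)}$. The map $\psi_Y$ is surjective by Proposition
\ref{P:onto}, and $\psi_{\Theta(\sX)}$ is bijective by Proposition \ref{P:iso}. Hence
$p$ is bijective on $\ol Y_l$ when $m-l$ is even. When $m-l$ is odd, both sides
vanish. So $p$ is an isomorphism, and $Y$ is the graph of an extension of $f$.
\end{proof}

\begin{theorem}\label{T:main}
Let $R$ be a commutative algebra, $\la$ a partition of $m$, and $n\ge m+3$. Let
$\sW(\la)$ be the weight space $(1^m)$ of $\WW^{\gl_n}(\la)$ (resp.\ $W^{\gl_n}(\la)$).
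Then $\WW^\g(\la)$ (resp.\ $W^\g(\la)$) is isomorphic to $\Theta(\sW(\la))$ as a
$\g\ot R$-module. As a $\g$-module it is
\[
\bigoplus_{k\ge0}\ \bigoplus_{|\mu|=m-2k}V(\mu)\ot
\Hom_{S_{m-2k}}\bigl(S^\mu,\sN_k(\sW(\la))\bigr).
\]
If $R$ is graded (with $\mm$ homogeneous in the local case), these isomorphisms
preserve the grading.
\end{theorem}

\begin{proof}
Let $X\in\CC_m$. A morphism $\WW^\g(\la)\to X$ is the same as a vector of weight
$\la$ killed by $\nn^+\ot R$. Such a vector lies in $X^\tp$, which $\uu^+\ot R$ kills,
and it is killed by $E_{cc}\ot R$ for $c>\ell(\la)$ by Lemma \ref{L:zero}. Therefore
\begin{align*}
\Hom_{\g\ot R}(\WW^\g(\la),X)&=\Hom_{\gl_n\ot R}(\WW^{\gl_n}(\la),X^\tp)\\
&=\Hom_{\RR_m}(\sW(\la),X_{(1^m)})=\Hom_{\g\ot R}(\Theta(\sW(\la)),X),
\end{align*}
by Lemmas \ref{L:SW} and \ref{L:Weylpoly} and Theorem \ref{T:adjoint}. Both
$\WW^\g(\la)$ and $\Theta(\sW(\la))$ lie in $\CC_m$, so they are isomorphic. In the
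local case the same extra relations are imposed on the generator in both types. The
decomposition is given by Proposition \ref{P:Theta}, and all our maps are
homogeneous.
\end{proof}

Since invariants and coinvariants of a finite group agree, this is \eqref{E:intro}.

\subsection{Link with one-dimensional sums and fundamental modules}

Let $R=\C[t]$. Then $I$ is free of rank one over $R\ot R$, on a generator of degree
$1$ that changes sign under $S_2$. Let $k_\nu(q)$ be the graded multiplicity of
$S^\nu$ in $\sW(\la)$. By Frobenius reciprocity, the graded multiplicity of $V(\mu)$
in $W^\g(\la)$ is
\begin{equation}\label{E:XK}
q^{(m-|\mu|)/2}\sum_\nu\sum_\delta c_{\mu\delta}^\nu\,k_\nu(q).
\end{equation}
Here $c_{\mu\delta}^\nu$ is a Littlewood-Richardson coefficient, and $\delta$ runs over
the partitions with even columns if $\g$ is orthogonal, and with even rows if $\g$ is
symplectic. We have used that $h_k[e_2]$ and $h_k[h_2]$ are the sums of the
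corresponding Schur functions \cite[I.8]{Mac}. This is the formula of \cite{LOS} for
tensor products of one-column crystals.

Next let $R$ be arbitrary and $\la=(1^m)$. The local module $\sW(\la)$ is the sign
representation, with $\mm$ acting by zero, and $I\ot_{R\ot R}\C=\mm/\mm^2$. We recover
the result of \cite{CFK}: $W^\g(1^m)$ is irreducible if $\g$ is symplectic, and is
$\bigoplus_kV(1^{m-2k})\ot\Sym^k(\mm/\mm^2)$ if $\g$ is orthogonal.

\subsection{Multiples of the first fundamental weight}\label{SS:row}

Let $\la=(m)$. In a polynomial module $Y$, the vectors of weight $(m)$ are highest,
and they correspond to the $S_m$-invariants of $\sY$. So $\sW(\la)=R^{\ot m}$ in the
global case. In the local case $\sW(\la)$ is the quotient of $R^{\ot m}$ by the ideal
generated by the $\sum_i\al^{(i)}$ with $\al\in\mm$, as in \cite{FL}.

\begin{corollary}\label{C:row}
For any $R$ and $n\ge m+3$, the module $\WW^\g(m)$ is the kernel of the contraction
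\[
\Sym^m(V\ot R)\longrightarrow\Sym^{m-2}(V\ot R)\ot R .
\]
For $\g$ symplectic this map is zero, and $\WW^\g(m)$ and $W^\g(m)$ are the
restrictions of the Weyl modules for $\gl(V)\ot R$.
\end{corollary}

\begin{proof}
Theorem \ref{T:main} gives $\WW^\g(m)=\TT_m^{S_m}$, which is this kernel. A
skew-symmetric contraction of a symmetric tensor is skew in the two factors $R$, so
it lies in $I$. In both types the local module is the quotient of the global one by
the action of the $\sum_i\al^{(i)}$, $\al\in\mm$.
\end{proof}

\begin{remark}\label{R:notexact}
Let $\g$ be orthogonal, $m=2$, and $R$ a polynomial ring in $d$ variables. The
trivial and sign representations of $S_2$, with $\mm$ acting by zero, have $\sN_1$ of
dimension $0$ and $d$. The local module $\sW(2)$ has one trivial and $d$ sign
composition factors. But $\sN_1(\sW(2))\cong\Sym^2(\C^d)$, whose dimension is less
than $d^2$ for $d\ge2$. So in two or more variables $\Theta$ is not exact, and no
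analogue of \eqref{E:XK} computes $\ch\,\Theta(\sX)$ from $\ch\,\sX$ for all $\sX$.
\end{remark}

\section{Two variables}\label{S:two}

In this section $R=\C[x,y]$ and $\mm=(x,y)$. The variables $q,t$ record the degrees
in $x,y$. We use plethystic notation, with $\Omega=\sum_kh_k$.

\subsection{Highest weights of arbitrary size}

Here we drop the assumption $n\ge m+3$. Fix $\ell\ge1$, and let $R_r=R/\mm^r$. Let
$J_r\subset\Hom(\C^\ell,V)\ot R_r$ be the subscheme of those $\phi$ such that
\begin{equation}\label{E:iso}
(\phi(a),\phi(b))=0\in R_r\qquad\text{for all $a,b\in\C^\ell$.}
\end{equation}
Let $J_r^\circ$ be the open subset on which $\phi$ is injective modulo $\mm$.

\begin{proposition}\label{P:jets}
If $n\ge2\ell+1$, then the $\frac12\ell(\ell+\kappa)\dim R_r$ equations \eqref{E:iso}
form a regular sequence, and the complement of $J_r^\circ$ has codimension at least
$2$ in $J_r$.
\end{proposition}

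The proof is given in Appendix \ref{A:jets}.

Let $\mathcal O^m$ be the direct limit over $r$ of the spaces of functions on $J_r$ that
are homogeneous of degree $m$, and let $\MM^m_\ell$ be its bigraded dual. It is the
subspace of $\Sym^m(\Hom(\C^\ell,V)\ot R)$ on which the contraction dual to
\eqref{E:iso} vanishes. It is a left $\g\ot R$-module and a right $\gl_\ell\ot R$-module.

\begin{theorem}\label{T:fixed}
Let $\la$ be a partition of $m$ with at most $\ell$ parts, and let $n\ge2\ell+1$. Then
\[
\WW^\g(\la)\cong\MM^m_\ell\ot_{U(\gl_\ell\ot R)}\WW^{\gl_\ell}(\la),\qquad
W^\g(\la)\cong\MM^m_\ell\ot_{U(\gl_\ell\ot R)}W^{\gl_\ell}(\la).
\]
\end{theorem}

\begin{proof}
Let $\phi_0:\C^\ell\to V$ be the inclusion of the span of $v_1,\dotsc,v_\ell$. Let $P$
be its stabilizer in $G$, a connected group, and $\pp$ the Lie algebra of $P$. By Witt's
theorem $G/P$ is the variety of isotropic injections. Hence
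$J_r^\circ=G(R_r)/P(R_r)$. By Proposition \ref{P:jets}, $J_r$ is Cohen-Macaulay, and every
regular function on $J_r^\circ$ extends uniquely to $J_r$.

Let $X$ be a finite-dimensional bigraded $\g\ot R$-module with weights in $\Z^n$. It
is a rational $G(R_r)$-module for $r$ large. Below, $\Hom$ denotes the span of the
homogeneous morphisms. We have
$\Hom_{\g\ot R}(\MM_\ell^m,X)=(X\ot\mathcal O^m)^{\g\ot R}$. This is the direct limit of the
spaces of $G(R_r)$-equivariant maps $J_r\to X$ that are homogeneous of degree $m$.
By the previous paragraph, evaluation at $\phi_0$ identifies it with the subspace of
$X^{\pp\ot R}$ on which the identity of $\gl_\ell$ acts by $m$. The identification commutes
with $\gl_\ell\ot R$. Consequently
\begin{equation}\label{E:frob}
\Hom_{\g\ot R}\bigl(\MM^m_\ell\ot_{U(\gl_\ell\ot R)}\WW^{\gl_\ell}(\la),X\bigr)
=\Hom_{\gl_\ell\ot R}\bigl(\WW^{\gl_\ell}(\la),X^{\pp\ot R}\bigr).
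\end{equation}

Let $w\in X$ have weight $\la$ and be killed by $\nn^+\ot R$. For a simple root
$\gamma$ orthogonal to $\la$, the weight $\la-\gamma$ is conjugate to $\la+\gamma$, so it does
not occur in the submodule generated by $w$. Hence the root spaces of all these
$-\gamma$, tensored with $R$, kill $w$. It follows that $w$ is killed by $\pp\ot R$, and by
$E_{cc}\ot R$ for $c>\ell(\la)$. Conversely, $\nn^+$ is spanned by $\nn^+\cap\pp$ and
$\nn^+\cap\gl_\ell$. So the right hand side of \eqref{E:frob} is
$\Hom_{\g\ot R}(\WW^\g(\la),X)$.

Thus the morphism $w\mapsto\phi_0^{\ot m}\ot w$ between the two modules of the statement
induces a bijection on morphisms into every such $X$. Both modules are nonnegatively
graded with finite-dimensional pieces. Taking for $X$ their quotients by the parts of
high degree shows that the morphism is an isomorphism. The local case is identical.
\end{proof}

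\begin{corollary}\label{C:char}
Let $n\ge3$ and $m\ge0$. If $\g$ is orthogonal, then $\ch\,\WW^\g(m)$ is the coefficient
of $u^m$ in
\[
\Omega\left[\frac{u\,\ch V-u^2}{(1-q)(1-t)}\right].
\]
If $\g$ is symplectic, then $\WW^\g(m)=\Sym^m(V\ot R)$, and $W^\g(m)$ is the restriction
of the local Weyl module for $\gl(V)\ot R$. By \cite{FL} its dimension is
$\frac1{m+1}\binom{2n(m+1)}{m}$.
\end{corollary}

\begin{proof}
For $\ell=1$ the theorem gives $\WW^\g(m)=\MM_1^m$. In the orthogonal case there is one
equation \eqref{E:iso} for each monomial in $x,y$, and these form a regular sequence.
In the symplectic case there is no equation, and we conclude as in Corollary
\ref{C:row}.
\end{proof}

\subsection{The orthogonal local modules and diagonal coinvariants}

Let $\g$ be orthogonal, and assume again that $n\ge m+3$. By Section \ref{SS:row} the
local module $\sW(m)$ is the ring $\DR_m$ of diagonal coinvariants. We recall the
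results of Haiman that we need. Let $Z$ be the variety of ideals of colength $m$ in
$R$ supported at the origin. It is irreducible \cite{Br}. It carries the Procesi
bundle $\mathcal P$, a sheaf of $S_m$-equivariant quotient algebras of $\mathcal O_Z\ot R^{\ot m}$
with the following properties.
\begin{enumerate}
\item \cite{H1} Each fiber $B$ affords the regular representation of $S_m$.
Multiplication followed by projection to the sign component is a perfect pairing on
$B$. The fiber at $(x^m,y)$ is the coinvariant algebra in $x_1,\dotsc,x_m$, with the
$y_i$ acting by zero.
\item \cite{H2} We have $H^0(Z,\mathcal P)=\DR_m$ and $H^i(Z,\mathcal P)=0$ for $i>0$. The
Frobenius series of $\DR_m$ is $\nabla e_m$, where $\nabla$ is the operator of
\cite{BGHT}. At $q=t=1$ it is $\frac1{m+1}e_m[(m+1)X]$.
\end{enumerate}

\begin{theorem}\label{T:nabla}
Let $|\mu|=m-2k$ with $k\le2$. The bigraded multiplicity of $V(\mu)$ in $W^\g(m)$ is
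$\langle\nabla e_m,\;s_\mu\,h_k[(q+t)e_2-qt\,h_2]\rangle$.
\end{theorem}

\begin{proof}
The ideal $I=(x_1-x_2,y_1-y_2)$ has a Koszul resolution $K_\bullet$ of length one. It
has two generators of degrees $q,t$, on which $S_2$ acts by the sign, and one invariant
relation of degree $qt$. For an $\RR_m$-module $\sX$ put
\[
C_\bullet(\sX)=(K_\bullet^{\ot k}\ot_{R^{\ot2k}}\sX)^{S_2^k}.
\]
The $S_k$-invariants of its homology in degree $0$ are $\sN_k(\sX)$. By the Koszul sign
rule, the Euler characteristic of $\Hom_{S_{m-2k}\times S_k}(S^\mu,C_\bullet(\DR_m))$ is
the scalar product in the statement. By Theorem \ref{T:main} it remains to prove that
$C_\bullet(\DR_m)$ is exact in positive degrees.

By (2), the homology of $C_\bullet(\DR_m)$ in degree $i$ is the hypercohomology in
degree $-i$ of the complex of vector bundles $C_\bullet(\mathcal P)$. It therefore suffices to
show that $C_\bullet(\mathcal P)$ is exact in positive degrees. For $k=0$ this is clear.

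Let $B$ be a fiber of $\mathcal P$, and let $B^\pm$ be the eigenspaces of the transposition of
a pair $\{i,j\}$. We claim that
\begin{equation}\label{E:inj}
(x_i-x_j,\;y_i-y_j):B^+\longrightarrow B^-\oplus B^-
\end{equation}
is injective. As $B$ is a quotient of $R^{\ot m}$, we have
$B^-=(x_i-x_j)B^++(y_i-y_j)B^+$. An element of the kernel is thus orthogonal to $B^-$
for the pairing in (1). It is also orthogonal to $B^+$, because the pairing transforms
by the sign. So it is zero. This settles the case $k=1$.

Let $k=2$. By \eqref{E:inj} the map $C_2(\mathcal P)\to C_1(\mathcal P)$ is injective on every
fiber, so its cokernel $C_1'$ is a vector bundle. We must show that
$C_1'\to C_0(\mathcal P)$ is injective as a map of sheaves. Since $Z$ is reduced and
irreducible, it suffices to find one fiber $B$ with $C_\bullet(B)$ exact in positive
degrees. Take the fiber at $(x^m,y)$. The ring $\C[x_1,\dotsc,x_m]$ is free over its
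$S_2^2$-invariants, with basis $1,\xi,\xi',\xi\xi'$, where $\xi,\xi'$ are the differences of
the $x_i$ in the two pairs. Hence $B$ is free over $B^{S_2^2}$ with the same basis. So
$C_\bullet(B)$ is the tensor product of $B^{S_2^2}$ with two copies of an injection
$\C\to\C^2$, and it is exact in positive degrees.
\end{proof}

\begin{corollary}
For $m\le5$ and $n\ge m+3$, the dimension of $W^\g(m)$ is the coefficient of $u^m$ in
\[
\frac1{m+1}\left(\frac{(1+u)^{N-2}}{(1-u)^2}\right)^{m+1}.
\]
\end{corollary}

\begin{proof}
Only $k\le2$ occurs. In degrees at most $m$, Littlewood's identity \cite[I.5]{Mac} gives
$\sum_\mu\dim V(\mu)\,s_\mu=\Omega[NX-h_2]$. At $q=t=1$ the dimension is therefore the
scalar product of $\frac1{m+1}e_m[(m+1)X]$ with
\[
\Omega[NX+2e_2-2h_2]=\prod_iH(x_i),\qquad H(u)=\frac{(1-u^2)^2}{(1-u)^N}.
\]
This is the coefficient of $u^m$ in $\frac1{m+1}H(-u)^{-(m+1)}$.
\end{proof}

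\begin{example}
Write $[j]=q^j+q^{j-1}t+\dots+t^j$. Then
\begin{align*}
W^\g(2)&=V(2)+[1]\,V(1,1)+[2]\,V(\emptyset),\\
W^\g(3)&=V(3)+([1]+[2])\,V(2,1)+([3]+qt)\,V(1,1,1)\\
&\qquad+([2]+[3]+[4]+qt[1])\,V(1).
\end{align*}
\end{example}

\begin{remark}
At $t=0$ the expression \eqref{E:nabla} agrees with \eqref{E:XK} for every $k$. We do
not know whether Theorem \ref{T:nabla} holds for $k\ge3$. It would follow from the
exactness in positive degrees of the $S_k$-invariant part of $C_\bullet(\DR_m)$.
\end{remark}

\appendix

\section{Proof of Proposition \ref{P:jets}}\label{A:jets}

The argument is a dimension count of the kind used for ordinary jet schemes in
\cite{Mu}. Put $D=\dim R_r$ and $e=\frac12\ell(\ell+\kappa)$. In our basis of $V$, a point
$\phi$ consists of two $n\times\ell$ matrices $a,b$ over $R_r$, together with a row
$z\in R_r^\ell$ when $N$ is odd. The equations \eqref{E:iso} read
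\[
b^{\mathrm t}a+\kappa\,a^{\mathrm t}b+z^{\mathrm t}z=0 .
\]
Let $Q$ be the quotient of $R_r^\ell$ by the submodule generated by the rows of $a$,
and let $c=\dim Q$. We stratify $J_r$ according to $c$.

For fixed $a$ and $z$ the equations are affine in $b$. The cokernel of their linear
part is the symmetric square of the $R$-module $Q$ if $\kappa=1$, and its exterior
square if $\kappa=-1$. Since $Q$ has at most $\ell$ generators, $Q\ot_RQ$ has dimension
at most $\ell c$. The solutions $b$ thus form a set of dimension at most
$n\ell D-eD+\ell c$.

The stratum $c=0$ is contained in $J_r^\circ$ and has dimension $(N\ell-e)D$. Let
$c\ge1$. The submodules of colength $c$ in $R^\ell$ with quotient supported at the
origin form a variety of dimension $\ell c-1$ \cite{EL}. Given a submodule of colength
$c$ in $R_r^\ell$, the matrices $a$ with rows in it form a space of dimension
$n(\ell D-c)$. So the stratum has dimension at most
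\begin{multline*}
(\ell c-1)+n(\ell D-c)+(n\ell D-eD+\ell c)+(N-2n)\ell D\\
=(N\ell-e)D-(n-2\ell)c-1\le(N\ell-e)D-2 .
\end{multline*}
Hence $J_r$ has codimension $eD$, the number of its equations, and these form a
regular sequence. The complement of $J_r^\circ$ lies in the strata with $c\ge1$, so it
has codimension at least $2$. \qed

\end{document}
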